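\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Prob}[Th]{Problem}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\St}{{\rm St}}
\newcommand{\gf}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sg}{^{(\sigma)}}

\begin{document}
\title{A complete characterization of the APN property of Dillon's hexanomials, and a generalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q=2^m$, $\sigma=2^k$ and $\bar x=x^q$. For all $m\ge4$ and $1\le k<m$, we determine the APN functions over $\gf_{q^2}$ of the form
$a_0\bar x^{\sigma+1}+a_1\bar x^\sigma x+a_2\bar xx^\sigma+a_3x^{\sigma+1}+b_0x\bar x+b_1(x\bar x)^\sigma$.
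Up to equivalence, they are the Gold functions and the Budaghyan--Carlet hexanomials, and the bound $m\ge4$ is sharp. The case $k=1$ is the family proposed by Dillon in 2006. For $m\ge15$, the classification still holds when the last two terms are replaced by an arbitrary additive function of $x\bar x$. None of these APN functions is CCZ-equivalent to a permutation.
\end{abstract}

\section{Introduction}

The resistance of an S-box to differential cryptanalysis is measured by its differential uniformity. In characteristic two the optimal value is $2$, and the functions attaining it are called almost perfect nonlinear (APN). In even dimension only one APN permutation is known up to CCZ-equivalence, and it was obtained from the Kim function over $\gf_{2^6}$ \cite{BDMW}. It is therefore of interest to find all APN members of natural classes containing that function.

Let $n=2m$, $q=2^m$ and $\sigma=2^k$ with $1\le k<m$, and write $\bar x=x^q$ for $x\in\gf_{q^2}$. We study the functions
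\begin{equation}\label{f}
f(x)=f_0(x)+L(x\bar x),\qquad f_0(x)=a_0\bar x^{\sigma+1}+a_1\bar x^\sigma x+a_2\bar xx^\sigma+a_3x^{\sigma+1},
\end{equation}
where $a_i\in\gf_{q^2}$ and $L:\gf_q\to\gf_{q^2}$ is additive.

The case $L=0$ was posed as a problem by Carlet \cite{Car14}. For $k=1$, Li, Li, Helleseth and Qu \cite{LLHQ} characterized the coefficients of the APN quadrinomials with $m\ge4$, and Chase and Lison\v{e}k \cite{CL} showed that these are equivalent to Gold functions. G\"olo\u{g}lu \cite{Gol} then settled the case $L=0$ for every $k$. Taking $k=1$ and $L(y)=By+Ey^2$ gives an older and larger family.

\begin{Prob}[Dillon \cite{Dil}]\label{prob}
Which hexanomials $x(Ax^2+Bx^q+Cx^{2q})+x^2(Dx^q+Ex^{2q})+Gx^{3q}$ are APN over $\gf_{q^2}$?
\end{Prob}

Budaghyan and Carlet \cite{BC} found an infinite family of such APN functions, together with its analogue for general $k$, and Carlet \cite{Car11} gave a bivariate construction containing it. Bartoli, Grimaldi and St\u{a}nic\u{a} \cite{BGS} excluded many coefficient patterns in Problem \ref{prob} for $q\ge2^{20}$, without reaching a classification. General terms $L(x\bar x)$ are also of current interest: several recent APN families arise by adding them to biprojective functions with two different exponents, see \cite{Cal} and its references.

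We solve Problem \ref{prob} for all $m\ge4$, for every $k$ at once, and we treat arbitrary $L$ for $m\ge15$. Let $U=\{z\in\gf_{q^2}\mid z\bar z=1\}$.

\begin{Th}\label{main}
Let $f$ be as in \eqref{f}. Assume that
\begin{enumerate}[(a)]
\item $m\ge4$ and $L(y)=b_0y+b_1y^\sigma$ with $b_0,b_1\in\gf_{q^2}$; or
\item $m\ge15$ and $L$ is any additive map.
\end{enumerate}
Then $f$ is APN over $\gf_{q^2}$ if and only if $\gcd(k,m)=1$ and one of the following holds.
\begin{enumerate}[(1)]
\item $L=0$ and $f_0=A_1\circ x^{2^j+1}\circ A_2$, where $A_1,A_2$ are $\gf_q$-linear permutations, $j\in\{k,k+m\}$ and $\gcd(j,n)=1$.
\item The polynomial $a_0z^{\sigma+1}+a_1z^\sigma+a_2z+a_3$ has no root in $U$, and there is $w\in U$ such that $a_3=w\bar a_0$, $a_2=w\bar a_1$ and $y\mapsto L(y)+w\overline{L(y)}$ is injective on $\gf_q$.
\end{enumerate}
\end{Th}

The functions in (1) and (2) are known, and we use G\"olo\u{g}lu's theorem in the proof. What is new is that no other APN function arises when $L\ne0$.

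\begin{Cor}\label{cor}
Under (a) or (b), no APN function of the form \eqref{f} is CCZ-equivalent to a permutation.
\end{Cor}

For type (1) this is due to G\"olo\u{g}lu and Langevin \cite{GL}. For type (2), the closest earlier results are the computations of \cite{GP} in small dimensions and the theorem of \cite{BIK} on quadratic $3$-to-$1$ functions with $4\mid n$.

\begin{Rem}
Under (a), the injectivity in (2) means that exactly one of $b_0=w\bar b_0$ and $b_1=w\bar b_1$ holds. The Kim function shows that the theorem fails for $m=3$.

The functions of type (2) are EA-equivalent to those of \cite{Car11} (see the last part of the appendix). For a given $k$ these form one class \cite{GK}, that of the Budaghyan--Carlet hexanomials. It is reported in \cite{BGS} that the APN hexanomials sampled there over $\gf_{2^8}$ did not seem to lie in this class. By Theorem \ref{main}, every one with $(B,E)\neq(0,0)$ does.
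\end{Rem}

Section \ref{prelim} collects the tools and outlines the proof in five steps. Section \ref{proof} carries out these steps, and Section \ref{concl} states what remains open. Two counting lemmas and Corollary \ref{cor} are proved in the appendix.

\section{Preliminaries}\label{prelim}

Throughout, $m\ge4$, $K=\gf_q$ and $V=\gf_{q^2}$. We write $\Tr$ for the absolute trace of $K$, $\chi(y)=(-1)^{\Tr(y)}$, and $\tr$ for the trace of a matrix. Fix $\omega\in V$ with $\omega+\bar\omega=1$, and identify $x=x_1\omega+x_2$ with the column vector $(x_1,x_2)\in K^2$. Then
$$D(x,y):=x\bar y+\bar xy=x_1y_2+x_2y_1$$
is the determinant. For a vector or matrix $X$, we denote by $X\sg$ the result of raising every entry to the power $\sigma$. Zeros of binary forms are counted on the projective line. Put $G=\mathrm{SL}_2(K)$.

When $\gcd(k,m)=1$, the map $\lambda\mapsto\lambda^{\sigma-1}$ permutes $K^*$, and $\lambda\mapsto\lambda^\sigma+\lambda$ maps $K$ two-to-one onto the kernel of $\Tr$. We use both facts without comment.

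\subsection{Some known results}

\begin{Lemma}[{\cite[Theorem 1.1]{Gol}}]\label{gologlu}
Let both coordinates of $H:K^2\to K^2$ be $K$-linear combinations of $x_1^{\sigma+1},x_1^\sigma x_2,x_1x_2^\sigma,x_2^{\sigma+1}$, as is the case for $f_0$. Then $H$ is APN if and only if it is of the form given in Theorem \ref{main}(1).
\end{Lemma}

The next lemma is the theorem that a commutative semifield of even order and of rank two over its middle nucleus is a field.

\begin{Lemma}[Cohen--Ganley \cite{CG}]\label{CG}
Let $L_1,L_2:K\to K$ be additive. If $yX^2+L_1(y)X+L_2(y)$ has no root in $K$ for any $y\in K^*$, then $L_1$ and $L_2$ are $K$-linear. In particular, for every additive $L_1$ there are $y,\rho\in K^*$ with $L_1(y)=\rho y+y^\sigma/\rho$.
\end{Lemma}

\begin{Lemma}[Weil \cite{Weil}; see also {\cite[Ch.~9]{Ros}}]\label{weil}
Let $\Theta$ be an $r$-dimensional complex representation, with finite image, of the absolute Galois group of $K(t)$. Suppose that its Artin conductor has degree $a$ and that the geometric Galois group fixes no nonzero vector. Then
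$$\Big|\sum_{p\in\PP^1(K)}\tr\big(\mathrm{Frob}_p\mid\Theta^{I_p}\big)\Big|\le(a-2r)\sqrt q,$$
where $I_p$ is the inertia group at $p$. In particular, $|\sum_{t\in K^*}\chi(t+\gamma/t)|\le2\sqrt q$ for $\gamma\in K^*$.
\end{Lemma}

We also need some standard facts on projective polynomials, cf.\ \cite{Blu}.

\begin{Lemma}\label{zeros}
Let $\gcd(k,m)=1$.
\begin{enumerate}[(1)]
\item Let $M\ne0$ be a $2\times2$ matrix over $K$ and $i\in\{1,2\}$. The form $D(Mx^{(\sigma^i)},x)$ has at most $2^i+1$ zeros over $K$. If $M$ is invertible, it has $\sigma^i+1$ distinct zeros over the algebraic closure.
\item For every $\delta\in K$, at least $q-2-2\sqrt q>0$ nonzero vectors $v\in K^2$ satisfy $D(v,v\sg)=\delta$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) If there is a zero, move it to $(1:0)$. The others are then roots of a nonzero polynomial $\alpha u^{\sigma^i}+\beta u+\gamma$, which has at most $2^{\gcd(ik,m)}\le2^i$ roots in $K$. The partial derivatives of the form are the coordinates of $Mx^{(\sigma^i)}$, so all zeros are simple when $M$ is invertible.

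(2) For $\delta=0$ the number is $3(q-1)$. For $\delta\ne0$, write $v=(1/z,\lambda/z)$. The equation becomes $\lambda^\sigma+\lambda=\delta z^{\sigma+1}$ with $z\ne0$, and it has $q-2+\sum_{z\in K}\chi(\delta z^{\sigma+1})$ solutions. The radical of the bilinear form of $\Tr(\delta z^{\sigma+1})$ has at most four elements, so the sum has modulus at most $2\sqrt q$.
\end{proof}

\subsection{An APN criterion and the proof sketch of Theorem \ref{main}}

Put
$$B(x,y)=a_0\bar x^\sigma\bar y+a_1\bar x^\sigma y+a_2x^\sigma\bar y+a_3x^\sigma y,\qquad S(x,y)=B(x,y)+B(y,x).$$
Then
\begin{equation}\label{polar}
f(x+y)+f(x)+f(y)=S(x,y)+L(D(x,y)).
\end{equation}
Since $f$ is quadratic, it is APN exactly when \eqref{polar} is nonzero for all $\gf_2$-independent $x,y$. Define
$$\Omega=V\setminus\{S(x,y)\mid D(x,y)=1\}.$$

\begin{Lemma}\label{crit}
The function $f$ is APN if and only if $\gcd(k,m)=1$, $f_0(x)\ne0$ for all $x\ne0$, and
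\begin{equation}\label{omega}
L(d^2)/d^{\sigma+1}\in\Omega\quad\text{for all }d\in K^*.
\end{equation}
\end{Lemma}
\begin{proof}
For $y=\lambda x$ with $\lambda\in K\setminus\gf_2$, the value of \eqref{polar} is $(\lambda^\sigma+\lambda)f_0(x)$. This accounts for the first two conditions. The $K$-independent pairs are the pairs $(dx,dy)$ with $D(x,y)=1$ and $d\in K^*$, and there the value is $d^{\sigma+1}S(x,y)+L(d^2)$.
\end{proof}

Note that $f_0(x)=x^{\sigma+1}(a_0z^{\sigma+1}+a_1z^\sigma+a_2z+a_3)$ with $z=\bar x/x$. Hence the first two conditions of Lemma \ref{crit} follow from either side of the equivalence in Theorem \ref{main}. \emph{We assume them from now on.}

For a $2\times2$ matrix $M$ over $K$, set
$$B_M(x,y)=D(Mx\sg,y),\qquad f_M(x)=B_M(x,x),\qquad S_M(x,y)=B_M(x,y)+B_M(y,x).$$
Every $K$-linear form $\phi:V\to K$ determines a unique matrix $M_\phi$ with $\phi\circ B=B_{M_\phi}$. Let $D(x,e)=1$, and let $h\in G$ have columns $x,e$. Expanding in the basis $x,e$ gives
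\begin{align}
S_M(x,\lambda x+\mu e)&=f_M(x)(\lambda^\sigma+\lambda)+B_M(x,e)\mu+B_M(e,x)\mu^\sigma,\label{expand}\\
\det M&=f_M(x)f_M(e)+B_M(x,e)B_M(e,x),\label{gram}\\
S_M(x,e)&=\tr(Mh\sg h^{-1}).\label{lang}
\end{align}
This matrix notation and formula \eqref{lang} also appear in \cite[Section 2.5]{Cal}, following work of Shi, Qu and Li.

We say that $f_0$ has \emph{rank one} if its values lie in a one-dimensional $K$-subspace of $V$, and \emph{rank two} otherwise. By Lemma \ref{zeros}(1), rank one means that $M_\phi=0$ for some $\phi\ne0$.

\smallskip
{\bfseries The proof sketch of Theorem \ref{main}.}
In view of Lemma \ref{gologlu}, we must show that rank one leads to type (2), and that rank two forces $L=0$.
\begin{enumerate}[{Step} 1).]
\item In rank one, compute $\Omega$ exactly.
\item In rank two under (a), exclude $K$-dependent $(b_0,b_1)\ne(0,0)$ by a Kloosterman sum.
\item In rank two under (a), exclude $K$-independent $b_0,b_1$ by constructing a zero of \eqref{polar}.
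\item In rank two with $m\ge15$, show that $\Omega$ has at most $62$ elements outside an explicit exceptional set. The characters of $G$ express the number of solutions of $S(x,y)=c$ through functions that do not depend on $k$, and these functions are almost orthogonal for different $c$.
\item Show that for $L\ne0$, condition \eqref{omega} produces more than $62$ such elements.
\end{enumerate}

\section{The detailed proof of Theorem \ref{main}}\label{proof}

\subsection{The proof of Step 1).}

\begin{Prop}\label{rank1}
For any additive $L$, condition (2) of Theorem \ref{main} holds if and only if $f_0$ has rank one and $f$ is APN.
\end{Prop}
\begin{proof}
The one-dimensional $K$-subspaces of $V$ are the sets $\ell_w=\{y\mid y=w\bar y\}$ with $w\in U$. By comparing coefficients, $f_0$ takes its values in $\ell_w$ exactly when $a_3=w\bar a_0$ and $a_2=w\bar a_1$. Suppose that this holds. By Lemma \ref{crit}, it suffices to prove that $\Omega=V\setminus\ell_w$.

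The values of $S$ lie in $\ell_w$. Take $\phi$ nonzero on $\ell_w$, put $M=M_\phi$, and fix $x,e$ with $D(x,e)=1$. Then $f_M(x)\ne0$. Let $\tau\in K$ and $z\in K^*$. By \eqref{expand}, the equation $S_M(x/z,\lambda x/z+ze)=\tau$ has a solution $\lambda\in K$ if and only if
$$\Tr\left(\frac{\tau z^{\sigma+1}+B_M(x,e)z^2+B_M(e,x)z^{2\sigma}}{f_M(x)}\right)=0.$$
The left side has degree at most $2$ in the $m>2$ binary coordinates of $z$ and vanishes at $z=0$. By the Chevalley--Warning theorem it has a zero $z\ne0$. Thus $S$ attains every element of $\ell_w$ on pairs of determinant $1$.
\end{proof}

\emph{In the remaining steps $f_0$ has rank two.} The matrices $M_\phi$ then form a two-dimensional $K$-space $P$. Since $f_0$ vanishes only at $0$, each point of $\PP^1(K)$ is a zero of $f_M$ for exactly one nonzero $M\in P$, up to scalars.

The determinant does not vanish identically on $P$. Otherwise the nonzero matrices in $P$ would have a common kernel $\langle v\sg\rangle$ or a common image $\langle v\rangle$, and in both cases $f_0(v)=0$. Hence $P$ contains at most two nonzero singular matrices, up to scalars.

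Given a basis $\phi_1,\phi_2$ of the dual of $V$, we write $M_i=M_{\phi_i}$ and abbreviate $B_{M_i},f_{M_i},S_{M_i}$ to $B_i,f_i,S_i$.

\subsection{The proof of Step 2).}

\begin{Prop}\label{dep}
Let $L(y)=b_0y+b_1y^\sigma$, where $b_0,b_1$ are $K$-dependent and not both zero. Then $f$ is not APN.
\end{Prop}
\begin{proof}
Choose $\phi_1,\phi_2$ with $\phi_2\circ L=0$. Choose $x\ne0$ which is a zero neither of $f_2$ nor of $f_M$ for a nonzero singular $M\in P$. This excludes at most $9<q+1$ points. After adding a multiple of $\phi_2$ to $\phi_1$ we have $f_1(x)=0$, and so $M_1$ is invertible.

Take $e$ with $D(x,e)=1$. By \eqref{gram}, $B_1(x,e)$ and $B_1(e,x)$ are nonzero. Replacing $(x,e)$ by $(\xi x,e/\xi)$ multiplies them by $\xi^{\sigma-1}$ and $\xi^{1-\sigma}$. We may therefore make them equal, and then make them $1$ by scaling $\phi_1$. Write $\phi_1(L(y))=\beta_0y+\beta_1y^\sigma$, where $(\beta_0,\beta_1)\ne(0,0)$.

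For $y=\lambda x+\mu e$ we have $D(x,y)=\mu$ and $S_1(x,y)=\mu+\mu^\sigma$. By \eqref{expand}, there is $a\in K$ such that $S_2(x,y)=0$ is solvable in $\lambda$ exactly when $\Tr(a\mu)=0$. Suppose that $f$ is APN. Evaluating \eqref{polar} at $(dx,dy)$ and putting $\rho=d^{\sigma-1}$, we find
\begin{equation}\label{quad}
\beta_1\mu^\sigma\rho^2+(\mu+\mu^\sigma)\rho+\beta_0\mu\ne0\qquad\text{for all }\rho,\mu\in K^*\text{ with }\Tr(a\mu)=0.
\end{equation}
If $\beta_0\beta_1=0$, then any $\mu\notin\gf_2$ with $\Tr(a\mu)=0$ violates \eqref{quad} for some $\rho$. So $\beta=\beta_0\beta_1\ne0$. For $\mu=1$ the quadratic has a root in $K^*$, and hence $\Tr(a)=1$.

For $\mu\notin\gf_2$ put $v(\mu)=\mu/(\mu+\mu^\sigma)$, so that $v(\mu)^2+v(\mu)=\mu^{\sigma+1}/(\mu+\mu^\sigma)^2$. With $\gamma=\beta+\sqrt\beta$, condition \eqref{quad} says that
$$\Tr(\gamma v(\mu))=1\quad\text{for the }q/2-1\text{ elements }\mu\ne0\text{ with }\Tr(a\mu)=0.$$
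In particular $\gamma\ne0$. The map $v(\mu)=1/(1+\mu^{\sigma-1})$ is injective, so at most one further $\mu\notin\gf_2$ has $\Tr(\gamma v(\mu))=1$.

Each pair $\{\mu,\mu+1\}\ne\gf_2$ contains exactly one element with $\Tr(a\mu)=0$. Hence all these pairs, with at most one exception, satisfy
$$1=\Tr\big(\gamma v(\mu)+\gamma v(\mu+1)\big)=\Tr\big(\gamma/(\mu+\mu^\sigma)\big).$$
So at most one $t\in K^*$ has $\Tr(t)=\Tr(\gamma/t)=0$. But by Lemma \ref{weil} the number of such $t$ is
$$\frac14\sum_{t\in K^*}(1+\chi(t))(1+\chi(\gamma/t))\ge\frac{q-3-2\sqrt q}{4}\ge\frac54,$$
a contradiction.
\end{proof}

\subsection{The proof of Step 3).}

\begin{Prop}\label{indep}
Let $L(y)=b_0y+b_1y^\sigma$, where $b_0,b_1$ are $K$-independent. Then $f$ is not APN.
\end{Prop}
\begin{proof}
The function $f(x)^{2^{m-k}}$ satisfies the same hypotheses with $m-k$ in place of $k$. As $\gcd(k,m)=1$, we may thus assume that $2k<m$.

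Let $\phi_1,\phi_2$ be dual to $b_0,b_1$. Then \eqref{polar} vanishes at $(dx,dy)$, where $d\in K^*$, if and only if $d^{\sigma-1}S_1(x,y)=D(x,y)$ and $S_2(x,y)=d^{\sigma-1}D(x,y)^\sigma$. So it is enough to solve
\begin{equation}\label{surface}
S_1(x,y)S_2(x,y)=D(x,y)^{\sigma+1}\ne0.
\end{equation}
This equation is symmetric in the indices $1$ and $2$. If $B_1(x,y)=0$, then the equality in \eqref{surface} for the pair $(x,\xi y)$, with $\xi\in K^*$, reads
$$B_1(y,x)B_2(y,x)\,\xi^{\sigma-1}=W,\qquad W:=B_1(y,x)B_2(x,y)+D(x,y)^{\sigma+1}.$$
Hence \eqref{surface} is solvable as soon as there are $x,y$ with
\begin{equation}\label{good}
B_1(x,y)=0\quad\text{and}\quad D(x,y)\,B_1(y,x)\,B_2(y,x)\,W\ne0.
\end{equation}

{\bfseries Case C.1: one of $M_1,M_2$ is invertible.} Say it is $M_1$. Take $y=M_1x\sg$. Then $B_1(x,y)=0$, $D(x,y)=f_1(x)$, and
$$g_i(x):=B_i(y,x)=D(M_iM_1\sg x^{(\sigma^2)},x),\qquad W=g_1(x)D(M_2x\sg,M_1x\sg)+f_1(x)^{\sigma+1}.$$
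By Lemma \ref{zeros}(1), $g_1g_2$ has at most $10$ zeros over $K$. Over the algebraic closure, the zeros of $f_1$ are the $\sigma+1$ points fixed by $x\mapsto M_1x\sg$, and those of $g_1$ are the $\sigma^2+1$ points fixed by its square. Thus $f_1$ divides $g_1$ and $W$. Moreover, $W$ is a nonzero form, since $g_1$ has a zero at which $f_1\neq0$. It remains to find a point of $\PP^1(K)$ at which $g_1g_2W\ne0$.

As $W/f_1$ has degree $\sigma(\sigma+1)$, at most $10+\sigma(\sigma+1)$ points fail. For $k=1$ this number is $16<q+1$. For $k=2$ it is $30<q+1$, because $m\ge5$.

Let $k\ge3$, so that $m\ge7$. The exponents in the nonzero polynomial $W(u,1)$ have the form $i+j\sigma+l\sigma^2$ with $i,l\le1$ and $j\le2$. They are smaller than $q$ and have binary weight at most $3$. So $u\mapsto W(u,1)$ is a nonzero function on $K$ of algebraic degree at most $3$. By the minimum distance of the Reed--Muller code, it is nonzero at no fewer than $q/8>10$ points.

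\smallskip
In the remaining cases both matrices are singular, so
$$B_1(x,y)=l_1(x)^\sigma l_2(y),\qquad B_2(x,y)=l_3(x)^\sigma l_4(y)$$
with nonzero linear forms $l_i$. Since $f_1$ and $f_2$ have no common zero, neither $l_1$ nor $l_2$ is proportional to $l_3$ or $l_4$.

{\bfseries Case C.2: $l_1,l_2$ are independent, or $l_3,l_4$ are independent.} By symmetry assume the former. Take $x\ne0$ with $l_1(x)=0$. Then $l_2(x)l_3(x)l_4(x)\ne0$. For all $y$ we have $B_1(x,y)=0$ and $D(x,y)=\alpha l_1(y)$, with a constant $\alpha\ne0$. Furthermore,
$$W=l_1(y)^\sigma l_5(y),\qquad l_5=l_2(x)l_3(x)^\sigma\, l_4+\alpha^{\sigma+1}l_1\ne0.$$
Any $y$ with $l_1(y)l_3(y)l_5(y)\ne0$ satisfies \eqref{good}.

{\bfseries Case C.3: $l_2\in Kl_1$ and $l_4\in Kl_3$.} In the new variables $u=(l_1(x),l_1(y))$ and $v=(l_3(x),l_3(y))$, equation \eqref{surface} becomes
\begin{equation}\label{cross}
D(u,u\sg)D(v,v\sg)=\gamma D(u,v)^{\sigma+1}\ne0
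\end{equation}
with a constant $\gamma\in K^*$. If $\gamma=1$, take $v=u\sg$ with $D(u,u\sg)\ne0$. Otherwise write $\gamma=\lambda/(1+\lambda)$ with $\lambda\notin\gf_2$, and consider
$$H(x)=\big(x_1^\sigma(x_1+x_2),\ x_2^\sigma(\lambda x_1+x_2)\big).$$
Its first coordinate has exactly two zeros. On the other hand, for a linear form $\phi\ne0$, the zeros of $\phi(x^{2^j+1})$ correspond through $z=x/\bar x$ to the solutions $z\in U$ of an equation $z^{2^j+1}=w$. Their number is $0$ or odd. By Lemma \ref{gologlu}, $H$ is not APN.

Since $H$ vanishes only at $0$, the proof of Lemma \ref{crit} yields $K$-independent $x',y'$ with $H(x'+y')=H(x')+H(y')$. For the independent vectors $u=(x'_1,y'_1)$ and $v=(x'_2,y'_2)$, this means that
$$u\sg=\alpha(u+v),\qquad v\sg=\beta(\lambda u+v)$$
for some $\alpha,\beta\in K$. Put $\delta=D(u,v)$. Then $D(u,u\sg)=\alpha\delta$, $D(v,v\sg)=\beta\lambda\delta$ and $\delta^\sigma=\alpha\beta(1+\lambda)\delta$, which gives \eqref{cross}.
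\end{proof}

Lemma \ref{gologlu} and Propositions \ref{rank1}, \ref{dep} and \ref{indep} prove Theorem \ref{main} under (a).

\subsection{The proof of Step 4).}

For $\tau\in K$ define
$$\varepsilon(\tau)=\chi(1/\tau)\ \ (\tau\ne0),\qquad\varepsilon(0)=0,\qquad\eta(\tau)=\#\{X\in K\mid X^3+X=\tau\}-1.$$
For a matrix $M\ne0$, let $s_M+1$ be the number of zeros of $f_M$ over $K$, and put
$$N_M(\tau)=\#\{(x,y)\mid D(x,y)=1,\ S_M(x,y)=\tau\}.$$

\begin{Lemma}\label{count}
If $M\ne0$ is singular, then $N_M(\tau)\ge q(q-2-2\sqrt q)$. If $\det M=1$, there is a sign $t_M=\pm1$ such that, for all $\tau\in K$,
$$N_M(\tau)=q^2+2s_M+q(1+2s_M)\varepsilon(\tau)+q\,t_M\eta(\tau).$$
\end{Lemma}
\begin{proof}See the first part of the appendix.\end{proof}

We regard $c\in V$ as a linear form on $P$ by setting $c(M_\phi)=\phi(c)$. For $c\ne0$, let $p_c$ be its zero on the projective line $\PP(P)$, and consider the rational function
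$$y_c=\det M/c(M)^2$$
on this line. Let $\psi_c$ be the Galois character of order at most two attached to $Y^2+Y=y_c$. Choose a basis $M',M''$ of $P$ with $c(M')=1$ and $c(M'')=0$. In the coordinate $t$ given by $M=M'+tM''$, we have $p_c=\infty$ and
\begin{equation}\label{alpha}
y_c=\det(M'+tM'')=\alpha_0+\alpha_1t+\alpha_2t^2.
\end{equation}
The polynomial $\alpha_0+(\alpha_1+\sqrt{\alpha_2})t$ defines the same character. So $\psi_c$ is unramified outside $p_c$. At $p_c$ it has conductor exponent $2$ if $\alpha_2\ne\alpha_1^2$, and it is unramified otherwise. We call $c$ \emph{regular} if $c\ne0$ and $\alpha_2\ne\alpha_1^2$.

Two distinct regular elements $c,c'$ are \emph{twins} if $\psi_c\psi_{c'}$ is everywhere unramified. This forces $c'=\lambda c$ with $\lambda\ne1$ and $\alpha_2=(1+\lambda^{-2})\alpha_1^2$. Hence a regular element has at most one twin.

Let $P_1=P\cap G$. It contains exactly one representative of each nonsingular $K$-point of $\PP(P)$. For $M\in P_1$ put $\varepsilon_c(M)=\varepsilon(c(M))$ and $\eta_c(M)=\eta(c(M))$.

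\begin{Lemma}\label{orth}
Let $c,c'$ be distinct regular elements which are not twins. Then, with all sums over $P_1$,
$$\Big|\sum\varepsilon_c\Big|\le2,\qquad\Big|\sum\varepsilon_c\varepsilon_{c'}\Big|\le2\sqrt q+2,\qquad\Big|\sum\eta_c\eta_{c'}\Big|\le4\sqrt q+4.$$
\end{Lemma}
\begin{proof}See the second part of the appendix.\end{proof}

The next proposition follows by an argument of large sieve type.

\begin{Prop}\label{sieve}
If $m\ge15$, then $\Omega$ contains at most $62$ regular elements.
\end{Prop}
\begin{proof}
Otherwise $\Omega$ contains a set $C$ of $32$ regular elements, no two of which are twins. Let $c\in C$. For each of the $q^3-q$ pairs with $D(x,y)=1$, the nonzero vector $S(x,y)+c$ is annihilated by exactly one nonzero $\phi$, up to scalars. Summing over representatives of the $q+1$ points of $\PP(P)$, we get $\sum_MN_M(c(M))=q^3-q$, that is,
$$\sum_M\frac{N_M(c(M))-q^2}{q}=-(q+1).$$
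Now apply Lemma \ref{count}. The singular points contribute at least $-4-4\sqrt q$. Over $P_1$ we have $\sum2s_M/q\ge-3$ and $\sum\varepsilon_c\ge-2$. Therefore
\begin{equation}\label{neg}
\sum_{M\in P_1}\big(2s_M\varepsilon_c(M)+t_M\eta_c(M)\big)\le-(q-4\sqrt q-8).
\end{equation}

The zero sets of the $f_M$ with $M\in P_1$ are disjoint, so $\sum(s_M+1)\le q+1$. Since $-1\le s_M\le2$, we have $s_M^2\le s_M+2$, and hence $\sum s_M^2\le2(q+1)$. Put $\kappa=(\sqrt q+1)/(q+1)$. From $|\varepsilon|\le1$, $|\eta|\le2$ and Lemma \ref{orth} we obtain
$$\sum_{P_1}\Big(\frac1{32}\sum_{c\in C}\varepsilon_c\Big)^2\le(q+1)\Big(\frac1{32}+2\kappa\Big),\qquad
\sum_{P_1}\Big(\frac1{32}\sum_{c\in C}\eta_c\Big)^2\le(q+1)\Big(\frac18+4\kappa\Big).$$
Average \eqref{neg} over $C$, apply the Cauchy--Schwarz inequality and divide by $q+1$. This gives
$$1-4\kappa-\frac5{q+1}\le\sqrt{\tfrac14+16\kappa}+\sqrt{\tfrac18+4\kappa}.$$
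For $q\ge2^{15}$ we have $\kappa<0.0056$. The left side is then larger than $0.977$ and the right side is smaller than $0.967$, a contradiction.
\end{proof}

\subsection{The proof of Step 5).}

\begin{Lemma}\label{hyperbola}
Suppose that $P$ contains a nonzero singular matrix. Then there are nonzero $c_1,c_2\in V$ such that $\det M=c_1(M)c_2(M)$ on $P$ and $\lambda c_1+\lambda^{-1}c_2\notin\Omega$ for all $\lambda\in K^*$.
\end{Lemma}
\begin{proof}
Take a basis $M_1,M_2$ of $P$ with $M_1$ singular. Choose $a,b\ne0$ with $M_1a\sg=0$ and $D(M_2a\sg,b)=0$. Then $B_M(a,b)=0$ for all $M\in P$. As $f_0(a)\ne0$, the vectors $a,b$ are independent, and we may assume that $D(a,b)=1$. By \eqref{gram}, $c_1=f_0(b)$ and $c_2=f_0(a)$ satisfy $\det M=c_1(M)c_2(M)$.

Given $\lambda\in K^*$, Lemma \ref{zeros}(2) provides $v$ with $D(v,v\sg)=\lambda$. Define $h\in G$ by $hv=a$ and $hv\sg=\lambda b$, and put $g=h\sg h^{-1}$. Then $gb=\lambda^{-1}a\sg$. Since $\det g=1$, we have $ga=\lambda b\sg+\mu a\sg$ for some $\mu\in K$. For $M\in P$ it follows that
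$$\tr(Mg)=D(Mga,b)+D(Mgb,a)=\lambda f_M(b)+\lambda^{-1}f_M(a).$$
By \eqref{lang}, $S$ takes the value $\lambda c_1+\lambda^{-1}c_2$ on the columns of $h$.
\end{proof}

\begin{Lemma}\label{many}
If $f$ is APN and $L\ne0$, then $L(d^2)/d^{\sigma+1}$ is regular for at least $q/2-2$ elements $d\in K^*$.
\end{Lemma}
\begin{proof}
We begin with a computation. Suppose that $\det=c_1c_2$ on $P$, where the linear forms $c_1,c_2$ are independent and are either defined over $K$ or conjugate over $\gf_{q^2}$. Let $c=\lambda_1c_1+\lambda_2c_2$ be a nonzero element of $V$. In \eqref{alpha} we may take $M''$ with $c_1(M'')=\lambda_2$ and $c_2(M'')=\lambda_1$. Then $\alpha_1=c(M')=1$ and $\alpha_2=\lambda_1\lambda_2$, so
\begin{equation}\label{reg}
c\text{ is regular}\iff\lambda_1\lambda_2\ne1.
\end{equation}
We now distinguish cases by the number of $K$-rational zeros of $\det$ on $\PP(P)$.

{\bfseries Case E.1: two zeros.} By Lemma \ref{hyperbola} and \eqref{reg}, every nonzero element of $\Omega$ is regular. The claim follows from \eqref{omega}, because $L(d^2)\ne0$ for at least $q/2$ elements $d$.

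{\bfseries Case E.2: one zero.} The elements $c_1,c_2$ of Lemma \ref{hyperbola} are proportional. Replacing them by $\mu c_1,\mu^{-1}c_2$, we may assume that $c_1=c_2$. In \eqref{alpha} we then have $\alpha_1=0$ and $\alpha_2=c_1(M'')^2$. So the regular elements are those outside $Kc_1$. If $L(K)\not\subseteq Kc_1$, at least $q/2$ elements $d$ give a regular value.

Otherwise $L(y)=L_1(y)c_1$ with $L_1:K\to K$ additive. Take $y=d^2$ and $\rho$ as in Lemma \ref{CG}, and put $\lambda=\rho d^{1-\sigma}$. Then $L(d^2)/d^{\sigma+1}=(\lambda+\lambda^{-1})c_1\notin\Omega$, contrary to \eqref{omega}.

{\bfseries Case E.3: no zero.} Here $c_1,c_2$ are conjugate, and $Q(c)=\lambda_1\lambda_2=\lambda_1\bar\lambda_1$ is an anisotropic quadratic form on $V$ over $K$. By \eqref{reg}, the value at $d$ is regular unless $d^2\in\ker L\cup Z$, where
$$Z=\{y\in K^*\mid Q(L(y))=y^{\sigma+1}\}.$$

We claim that $Z$ is sum-free. If $y_1,y_2,y_1+y_2\in Z$, then the two binary quadratic forms over $K$
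$$Q\big(t_1L(y_1)+t_2L(y_2)\big)\quad\text{and}\quad(t_1y_1+t_2y_2)(t_1y_1^\sigma+t_2y_2^\sigma)$$
agree at $(1,0)$, $(0,1)$ and $(1,1)$, so they are equal. The first is anisotropic or the square of a linear form. The second has exactly two zeros, since $y_1\ne y_2$. This contradiction proves the claim.

In particular $\#Z\le q/2$, which suffices if $r=\#\ker L\le2$. Let $4\le r\le q/2$. The elements of $Z$ in one coset of $\ker L$ have the same value of $y^{\sigma+1}$. A fibre of $y\mapsto y^{\sigma+1}$ on $K^*$ is a single element or a set $y\gf_4^*$, and the latter is not sum-free. So each coset contains at most two elements of $Z$. Hence at least $(q/r-1)(r-2)\ge q/2-2$ elements lie outside $\ker L\cup Z$.
\end{proof}

We can now finish the proof under (b). Suppose that $f$ is APN, that $f_0$ has rank two and that $L\ne0$. For $c\ne0$, consider
$$A_c=\{d\in K\mid L(d^2)=cd^{\sigma+1}\},$$
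which contains $0$. For $d,d'\in A_c$, the sum $d+d'$ determines $d^{\sigma+1}+d'^{\,\sigma+1}$. Since $d\mapsto d^{\sigma+1}$ is APN on $K$, different two-element subsets of $A_c$ have different sums. Thus $\binom{\#A_c}{2}\le q-1$, and $A_c$ has fewer than $\sqrt{2q}$ nonzero elements.

By \eqref{omega} and Lemma \ref{many}, $\Omega$ contains at least $(q/2-2)/\sqrt{2q}$ regular elements. For $q\ge2^{15}$ this exceeds $63$, contradicting Proposition \ref{sieve}. So rank two forces $L=0$. Together with Lemma \ref{gologlu} and Proposition \ref{rank1}, this proves Theorem \ref{main}. \qed

\section{Conclusion}\label{concl}

We have classified the APN functions among Dillon's hexanomials, and among their analogues for every $k$, in the sharp range $m\ge4$. Only the Gold and Budaghyan--Carlet classes occur, and neither contains a permutation.

For an arbitrary additive map $L$, we have proved the same classification for $m\ge4$ when $f_0$ has rank one, but only for $m\ge15$ when $f_0$ has rank two. We do not know whether an APN function with $f_0$ of rank two and $L\ne0$ exists for some $4\le m\le14$. By Lemma \ref{crit}, this is a finite question about the sets $\Omega$.

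\section{Appendix}

\subsection{Proof of Lemma \ref{count}}

Let $M\ne0$ be singular. Write $B_M(x,y)=l_1(x)^\sigma l_2(y)$ and put $u=(l_1(x),l_1(y))$.

If $l_1,l_2$ are independent, put $v=(l_2(x),l_2(y))$. The two conditions defining $N_M(\tau)$ prescribe $D(u,v)$ and $D(u\sg,v)$. They have a unique solution $v$ for each of the $(q-1)(q-2)$ vectors $u$ with $D(u,u\sg)\ne0$, which is more than required.

If $l_2=\alpha l_1$, then $S_M(x,y)=\alpha D(u,u\sg)$. Each $u\ne0$ arises from $q$ pairs with $D(x,y)=1$, so the bound follows from Lemma \ref{zeros}(2).

Now let $M\in G$. The computation below is an instance of Shintani descent \cite{Shi}, but it needs only the character table of $G$ \cite[\S38]{Dor}. Put
$$\nu(g)=\#\{h\in G\mid h\sg h^{-1}=g\},\qquad s(g)=\#\{u\in\PP^1(K)\mid gu=u\sg\}-1.$$
Then $s(M^{-1})=s_M$, and by \eqref{lang},
\begin{equation}\label{Nsum}
N_M(\tau)=\sum_{z\in G,\ \tr z=\tau}\nu(M^{-1}z).
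\end{equation}
Fourier inversion gives $\nu=\sum_\pi\nu_\pi$, where $\pi$ runs over the irreducible representations of $G$ and
$$\nu_\pi(g)=\frac{\dim\pi}{\#G}\tr\big(\pi(g)^{-1}A_\pi\big),\qquad A_\pi=\sum_{h\in G}\pi(h\sg)\pi(h)^{-1}.$$
The operator $A_\pi$ intertwines $\pi$ with its twist by $\sigma$. Since $\sigma$ generates the automorphism group of $K$, we have $A_\pi=0$ unless $\pi$ is isomorphic to its twist by squaring.

Apart from the trivial representation and the Steinberg representation $\St$, the irreducible representations are indexed by the pairs $\{\theta,\theta^{-1}\}$ of nontrivial characters of $K^*$ or of $U$. Invariance under squaring means $\theta^2=\theta^{\pm1}$, so $\theta$ has order $3$. Exactly one of $q-1$ and $q+1$ is divisible by $3$. This leaves a single representation $\pi_3$, of dimension $q+(-1)^m$, and
$$\nu=1+\nu_{\St}+\nu_{\pi_3}.$$

Realize $\St$ as the sum-zero part of the permutation representation on $\PP^1(K)$, and let $J$ be the operator induced by $u\mapsto u\sg$. Then $\St(h\sg)=J\,\St(h)J^{-1}$ and $\tr J^{-1}=3-1=2$. Schur's lemma gives $A_{\St}=(2\,\#G/q)J$, whence $\nu_{\St}=2s$.

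Next we show that $\nu_{\pi_3}=\nu-1-2s$ takes only the values $\pm1$. If $g=h\sg h^{-1}$, then $\nu(g)=\#\mathrm{SL}_2(\gf_2)=6$, and the solutions of $gu=u\sg$ form the set $h\PP^1(\gf_2)$, so $s(g)=2$. Conversely, suppose that $s(g)\ge1$. After scaling, there are independent vectors $x,y$ with $gx=x\sg$ and $gy=y\sg$. The matrix $h$ with these columns satisfies $gh=h\sg$. Hence $\det h=(\det h)^\sigma$, so $h\in G$ and $\nu(g)=6$. The only possible pairs $(\nu,s)$ are therefore $(6,2)$, $(0,0)$ and $(0,-1)$, as required.

There are $q^2+q\varepsilon(\tau)$ elements of trace $\tau$ in $G$. By the character table, the characters of $\St$ and $\pi_3$ at a nonidentity element of trace $\tau$ are $\varepsilon(\tau)$ and $(-1)^m\eta(\tau)$. For the latter, write $\tau=\zeta+\zeta^{-1}$ with $\zeta\in K^*\cup U$. The roots of $X^3+X=\tau$ in $K$ are then the elements $\xi+\xi^{-1}$ with $\xi\in K^*\cup U$ and $\xi^3=\zeta$. This also shows that $\eta(\tau)=0$ when $\varepsilon(\tau)=-(-1)^m$.

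It follows that the central element $\sum_{\tr z=\tau}z^{-1}$ of the group algebra acts in the trivial representation, in $\St$ and in $\pi_3$ by the scalars
$$q^2+q\varepsilon(\tau),\qquad q\varepsilon(\tau)+1,\qquad(-1)^mq\,\eta(\tau),$$
respectively. This includes $\tau=0$, where the sum consists of the identity and $q^2-1$ involutions, and $\eta(0)=1$. Substituting into \eqref{Nsum} gives the formula, with $t_M=(-1)^m\nu_{\pi_3}(M^{-1})$. \qed

\subsection{Proof of Lemma \ref{orth}}

Call a geometric point of $\PP(P)$ singular if $\det$ vanishes there. There are at most two such points.

On $P_1$ we have $\varepsilon_c=\chi(y_c)$ away from $p_c$, and $\varepsilon_c=0$ at $p_c$. By \eqref{alpha} and regularity, $\sum_{t\in K}\chi(y_c)=0$. Removing the singular points gives the first bound.

The character $\psi_c\psi_{c'}$ is ramified exactly at $p_c$ and $p_{c'}$, which may coincide, and its conductor has degree at most $4$. Applying Lemma \ref{weil} and removing the singular points gives the second bound.

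For the third bound, let $\Theta_c$ be the two-dimensional sum-zero part of the Galois permutation representation on the roots of $X^3+X=1/y_c$. The quadratic resolvent of this cubic is $Y^2+Y=y_c^2+1$. Hence $\det\Theta_c$ agrees with $\psi_c$ on the geometric Galois group. The local behaviour of $\Theta_c$ is as follows.
\begin{enumerate}[(i)]
\item At a nonsingular point $p\ne p_c$, the reduced cubic is separable and $\Theta_c$ is unramified. If $p$ is represented by $M\in P_1$, the trace of Frobenius is $\eta(c(M)^2)=\eta_c(M)$.
\item At a singular point $p\ne p_c$, the function $1/y_c$ has a pole of order $1$ or $2$. So inertia acts tamely, as $\theta\oplus\theta^{-1}$ with $\theta$ of order $3$.
\item At $p_c$, the cubic reduces to $X(X+1)^2$. By Hensel's lemma, the decomposition group acts as $1\oplus\det\Theta_c$. So inertia acts as $1\oplus\psi_c$.
\end{enumerate}
A point of type (ii) exists, since the nonconstant function $y_c$ has a zero. The geometric Galois group of the cubic thus contains a $3$-cycle and a transposition, and $\Theta_c$ is geometrically irreducible. The self-dual representations $\Theta_c$ and $\Theta_{c'}$ have geometrically different determinants, because $c$ and $c'$ are not twins. Therefore $\Theta=\Theta_c\otimes\Theta_{c'}$ satisfies the hypothesis of Lemma \ref{weil}, with $r=4$.

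We bound its conductor. At a singular point other than $p_c$ and $p_{c'}$, the exponent is $2$. If $p_c\ne p_{c'}$, the exponent at each of these two points is $4$ when the point is nonsingular, and $1+1+2+2=6$ when it is singular. If $p_c=p_{c'}$, inertia acts there as $1\oplus\psi_c\oplus\psi_{c'}\oplus\psi_c\psi_{c'}$, and the exponent is $6$. In all cases the conductor has degree at most $12$, so the sum in Lemma \ref{weil} has modulus at most $4\sqrt q$.

By (i), (iii) and $\eta(0)=1$, the term of that sum at $M\in P_1$ is $\eta_c(M)\eta_{c'}(M)$. At a singular point the inertia invariants have dimension at most $2$. So the remaining terms contribute at most $4$ in modulus. \qed

\subsection{Proof of Corollary \ref{cor}}

APN Gold functions in even dimension are not CCZ-equivalent to permutations \cite{GL}, so let $f$ be of type (2). In suitable output coordinates,
$$f(x)=\big(L_1(x\bar x),\ f_M(x)+L_2(x\bar x)\big),$$
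where $L_1$ is bijective and $f_M$ has no zero. In particular $M$ is invertible, and we may assume that $\det M=1$. Thus $f$ is linearly equivalent to $F(x)=(x\bar x,f_M(x))$. As $x\bar x+x_1x_2$ is additive, $F$ is EA-equivalent to the function $(x_1x_2,f_M(x))$ of \cite{Car11}.

Suppose that $F$ is CCZ-equivalent to a permutation. Then its non-bent components, including the zero component, contain two $\gf_2$-subspaces whose sum is the space of all components \cite{BDMW,GL}. So they contain a subspace of dimension $m$. The components are $\Tr(\lambda f_M(x)+\mu x\bar x)$, and those with $\lambda=0\ne\mu$ are bent. The subspace is therefore given by $\mu=A(\lambda)$ for an additive map $A:K\to K$.

Let $A^*$ be the adjoint of $A$ with respect to the trace form. By Lemma \ref{CG}, $A^*(y)=\rho y+y^\sigma/\rho$ for some $y,\rho\in K^*$. Choose $z\in K^*$ with $z^{\sigma-1}=\rho$. The additive map $u\mapsto z^\sigma u+zu^\sigma+A^*(zu)$ vanishes at $y/z$, so its image is orthogonal to some $\lambda\in K^*$. This means that
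\begin{equation}\label{zeq}
\lambda z^\sigma+(\lambda z)^{1/\sigma}=A(\lambda)z.
\end{equation}

Put $Tx=Mx\sg$, so that $D(Tx,Tx')=D(x,x')^\sigma$. The component indexed by $(\lambda,A(\lambda))$ is not bent. So there is $x\ne0$ such that
$$\Tr\big(\lambda D(Tx,x')+\lambda D(Tx',x)+A(\lambda)D(x,x')\big)=0\quad\text{for all }x',$$
or equivalently
\begin{equation}\label{xeq}
\lambda Tx+T^{-1}(\lambda x)=A(\lambda)x.
\end{equation}
Let $v=\lambda z\,Tx+\lambda z^\sigma x$. It is nonzero, because $D(Tx,x)=f_M(x)\ne0$. By \eqref{zeq} and \eqref{xeq},
$$v+T^{-1}v=z\big(\lambda Tx+T^{-1}(\lambda x)\big)+\big(\lambda z^\sigma+(\lambda z)^{1/\sigma}\big)x=0.$$
Hence $Tv=v$ and $f_M(v)=0$, a contradiction. \qed

\end{document}
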